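\documentclass[12pt,a4paper]{amsart}
\usepackage[height=715pt,width=420pt,centering]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[plainpages=false,colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\let\phi=\varphi
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\idx[2]{\abs{#1:#2}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}

\title{Transposable Groups Are Nilpotent, a Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A finite group is transposable if its character table, transposed and
  rescaled, is again a character table. Andrus, Heged\H us and Okuyama used
  the theory of $p$-blocks to show that such groups are nilpotent. We give a
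  short proof that needs only elementary ordinary character theory. We rotate
  the factors in a power of a class sum, and then count one set in two ways.
\end{abstract}

\maketitle

\section{Introduction}

A statement about the character degrees of a finite group often has a
companion about class sizes, although the two may describe different groups.
The following pair is an example. (All groups are finite, $p$ is a prime, and
$n_p$ denotes the $p$-part of $n$.)

\begin{theorem}[{\cite[Theorem~1]{Isaacs86}}]\label{thm:isaacs}
  The sum of $\chi(1)^2$ over the $\chi\in\Irr(G)$ of degree prime to $p$ has
  the same $p$-part as $\idx{G}{G'}$ if and only if $G$ has a normal
  $p$-complement.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.1]{Mattarei}}]\label{thm:mattarei}
  The number of elements of $H$ with class size prime to $p$ has the same
  $p$-part as $\abs{Z(H)}$ if and only if the center of a Sylow $p$-subgroup
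  is central in $H$.
\end{theorem}

For $p=2$ the group $S_3$ satisfies only the first condition, and
$\mathrm{SL}_2(3)$ only the second. The conditions do match, however, when the
characters of one group can be traded for the classes of another, as in the
duality studied by Andrus, Heged\H us and Okuyama.

\begin{definition}[{\cite{AHO}}]\label{def:transposable}
  Let $X$ be the character table of $G$. A group $H$ is a \emph{transpose
  group} of $G$ if its character table is $(D^{-1}XN)^T$ for some diagonal
  matrices $D$ and $N$ with non-negative integer entries. If such an $H$
  exists, $G$ is called \emph{transposable}.
\end{definition}

Their main theorem \cite[Corollary~4.5]{AHO} says that every transposable group
is nilpotent. Their proof uses defect classes to show that all $p$-blocks have
full defect. It then compares central characters modulo a maximal ideal, using
characters of height zero, to show that the characters of degree prime to $p$
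in the principal block are linear. Finally it quotes the principal block
criterion for $p$-nilpotency of Isaacs and Smith \cite{IsaacsSmith}.

We prove the same theorem without blocks and without quoting any criterion for
$p$-nilpotency. A direct count in the class algebra shows that a transpose
group $H$ satisfies the condition of Theorem~\ref{thm:mattarei}. The number
counted there for $H$ is the sum in Theorem~\ref{thm:isaacs} for $G$, so $G$
has a normal $p$-complement for every $p$. The parts of these two theorems that
we need are proved in full. Only textbook facts, stated in
Section~\ref{sec:basic}, are assumed.

Self-dual groups go back to Bannai \cite{Bannai}, and Hanaki \cite{Hanaki}
attributes their nilpotency to Okuyama. Proposition~\ref{prop:basic} is in
substance \cite[Proposition~2.1]{AHO}, and the idea of applying Burnside's
theorem on zeros of characters is taken from \cite[Corollary~4.3]{AHO}.
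Proposition~\ref{prop:degrees} belongs to Thompson and Isaacs, see
\cite{Thompson}, \cite[12.1]{IsaacsBook} and \cite{Isaacs86}. The count in $H$
in Section~\ref{sec:nilpotency} is one direction of Mattarei's
Theorem~\ref{thm:mattarei}, and rotating tuples is the device of McKay's proof
of Cauchy's theorem \cite{McKay}. What we add is the argument for
Proposition~\ref{prop:central}, and the observation that this proposition is
all that is needed to link the two counts.

\section{Basic Results}\label{sec:basic}

We use the orthogonality relations and the fact that character values are
algebraic integers. We write $\hat\cK$ for the sum of a conjugacy class $\cK$
in the group algebra. We also need three standard facts.
\begin{itemize}
\item[(A)] For $\phi\in\Irr(H)$, sending $\hat\cK$ to
  $\abs{\cK}\phi(x)/\phi(1)$, where $x\in\cK$, defines an algebra homomorphism
  $Z(\mathbb{C}H)\to\mathbb{C}$ \cite[Chapter~3]{IsaacsBook}.
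\item[(B)] (Burnside) An irreducible character which never takes the value $0$
  is linear \cite[3.15]{IsaacsBook}.
\item[(C)] Let $M\lhd G$ have index $p$. An irreducible character of $G$ of
  degree prime to $p$ remains irreducible on $M$. A $G$-invariant irreducible
  character of $M$ extends to $G$, and any two extensions differ by a factor
  from $\Irr(G/M)$ \cite[6.17, 6.19, 6.20]{IsaacsBook}.
\end{itemize}

Let $H$ be a transpose group of $G$. The rows of its character table are
labeled by the classes of $G$, and the columns by $\Irr(G)$. Let
$\phi_g\in\Irr(H)$ be the row labeled by $g^G$, and let $\chi_x\in\Irr(G)$ be
the label of the column of $x^H$. Thus $g^G\mapsto\phi_g$ and
$x^H\mapsto\chi_x$ are bijections.

\begin{proposition}\label{prop:basic}
  For all $g\in G$ and $x\in H$ we have
  \[
    \frac{\phi_g(x)}{\phi_g(1)}=\frac{\chi_x(g)}{\chi_x(1)}
    \qquad\text{and}\qquad \abs{x^H}=\chi_x(1)^2 .
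  \]
\end{proposition}

\begin{proof}
  By definition $\phi_g(x)=n_g\chi_x(g)/d_x$, where $n_g$ and $d_x$ are
  diagonal entries of $N$ and $D$. They are positive, since $D$ is invertible
  and $\phi_g\neq0$. By orthogonality a character table has only one positive
  row and only one positive column, so $\phi_1=1_H$ and $\chi_1=1_G$. Hence
  $d_x=n_1\chi_x(1)$ and $\phi_g(1)=n_g/d_1=n_g/n_1$, which gives the first
  formula.

  Consider the class function $f(x)=\chi_x(1)^2/\abs{x^H}$ on $H$. For
  $g\neq1$ the first formula gives
  \[
    \sum_{x\in H}f(x)\phi_g(x)
    =\phi_g(1)\sum_{\chi\in\Irr(G)}\chi(1)\chi(g)=0 .
  \]
  So $f$ is orthogonal to every nontrivial irreducible character of $H$.
  Therefore it is constant, with value $f(1)=1$.
\end{proof}

\begin{corollary}\label{cor:omega}
  We have $\abs{Z(H)}=\idx{G}{G'}$. Moreover, for each $g\in G$ there is an
  algebra homomorphism $\omega_g\colon Z(\mathbb{C}H)\to\mathbb{C}$ which sends
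  the class sum of $x^H$ to $\chi_x(1)\chi_x(g)$ for all $x\in H$.
\end{corollary}

\begin{proof}
  The classes of size $1$ in $H$ correspond to the linear characters of $G$.
  For the second claim apply (A) to $\phi_g$.
\end{proof}

\section{Classes and Characters Prime to \texorpdfstring{$p$}{p}}

From now on $p$ is fixed and $\equiv$ denotes congruence of integers modulo
$p$. The next proposition is the step that replaces block theory.

\begin{proposition}\label{prop:central}
  Let $H$ be a transpose group of $G$. If $x\in H$ is a $p$-element whose
  class size is prime to $p$, then $x\in Z(H)$.
\end{proposition}

\begin{proof}
  Let $\cK=x^H$, let $q$ be the order of $x$, and write
  \begin{equation}\label{eq:power}
    \hat\cK^{\,q}=a\cdot 1+\sum_{\cL\neq\{1\}}a_\cL\hat\cL ,
  \end{equation}
  where $\cL$ runs over the nontrivial classes of $H$. Then $a_\cL\abs{\cL}$
  is the number of $q$-tuples of elements of $\cK$ with product in $\cL$.
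  Rotating a tuple replaces its product by a conjugate, so a cyclic $p$-group
  of order $q$ acts on these tuples. It fixes none of them, because a constant
  tuple has product $1$. Hence $a_\cL\abs{\cL}\equiv0$. Counting all
  $q$-tuples now gives $a\equiv\abs{\cK}^q\not\equiv0$.

  If $\cL=y^H$ then $\abs{\cL}=\chi_y(1)^2$, so the prime $p$ already divides
  $a_\cL\chi_y(1)$. Thus for every $g\in G$ the number
  $\omega_g(a_\cL\hat\cL)=a_\cL\chi_y(1)\chi_y(g)$ is $p$ times an algebraic
  integer. Applying $\omega_g$ to \eqref{eq:power} we obtain
  \[
    \bigl(\chi_x(1)\chi_x(g)\bigr)^q=a+p\alpha
  \]
  with $\alpha$ an algebraic integer. The right side is not zero, since $a/p$
  is not an algebraic integer. So $\chi_x$ has no zeros, and it is linear
  by~(B). Therefore $\abs{\cK}=\chi_x(1)^2=1$.
\end{proof}

On the side of characters we need a congruence that holds in every group. As
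usual $O^p(G)$ is the smallest normal subgroup of $G$ whose index is a power
of $p$.

\begin{proposition}\label{prop:degrees}
  For any group $G$ there is an integer $m(G)\equiv\abs{O^p(G)}$ such that
  \[
    \sum_{\substack{\chi\in\Irr(G)\\ p\,\nmid\,\chi(1)}}\chi(1)^2
    =\idx{G}{G'}_p\; m(G).
  \]
\end{proposition}

\begin{proof}
  Call an irreducible character \emph{reduced} if both its degree and the
  order of its determinant are prime to $p$. Let $m(G)$ be the sum of
  $\chi(1)^2$ over the reduced $\chi\in\Irr(G)$. Let $\Lambda$ be the group of
  linear characters of $G$ of $p$-power order, so that
  $\abs{\Lambda}=\idx{G}{G'}_p$. If $p\nmid\chi(1)$, then
  $\lambda\mapsto\lambda^{\chi(1)}$ permutes $\Lambda$, and
  \begin{equation}\label{eq:det}
    \det(\lambda\chi)=\lambda^{\chi(1)}\det\chi .
  \end{equation}
  Hence the characters $\lambda\chi$ with $\lambda\in\Lambda$ are distinct, and
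  exactly one of them is reduced. This proves the stated equality.

  We prove the congruence by induction on $\abs{G}$. If $\Lambda=1$ then
  $O^p(G)=G$, and $m(G)\equiv\sum_{\chi\in\Irr(G)}\chi(1)^2=\abs{G}$.
  Otherwise take $M\lhd G$ of index $p$, and note that $O^p(M)=O^p(G)$. By~(C)
  a reduced character of $G$ restricts to a $G$-invariant reduced character of
  $M$. Conversely, let $\theta\in\Irr(M)$ be $G$-invariant and reduced. Choose
  an extension $\chi$ of $\theta$, and $\lambda\in\Lambda$ with $\lambda\chi$
  reduced. Restricting \eqref{eq:det} to $M$ shows that $\lambda_M$ has order
  prime to $p$, so $\lambda_M=1$. Thus $\lambda\chi$ is a reduced extension of
  $\theta$. It is the only one, as all extensions lie in $\Lambda\chi$ by~(C).

  So $m(G)$ is the part of the sum $m(M)$ that comes from $G$-invariant
  characters. The other reduced characters of $M$ lie in $G$-orbits of length
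  $p$. Hence $m(G)\equiv m(M)\equiv\abs{O^p(M)}=\abs{O^p(G)}$.
\end{proof}

\section{Nilpotency of Transposable Groups}\label{sec:nilpotency}

It remains to count the elements of $H$ with class size prime to $p$, first by
means of $G$ and then within $H$.

\begin{theorem}\label{thm:main}
  Every transposable group is nilpotent.
\end{theorem}

\begin{proof}
  Let $H$ be a transpose group of $G$. Let $Y$ be the set of elements of $H$
  with class size prime to $p$, and let $Z$ be the Sylow $p$-subgroup of
  $Z(H)$. By Proposition~\ref{prop:basic}, $\abs{Y}$ is the sum in
  Proposition~\ref{prop:degrees}, and $\abs{Z}=\idx{G}{G'}_p$ by
  Corollary~\ref{cor:omega}. Therefore
  \begin{equation}\label{eq:first}
    \abs{Y}/\abs{Z}\equiv\abs{O^p(G)} .
  \end{equation}

  The $p$-part of an element of $Y$ is a power of that element. So it lies in
  $Y$, and hence in $Z$ by Proposition~\ref{prop:central}. Multiplication by a
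  central element does not change class sizes. Thus multiplication is a
  bijection $Z\times Y_0\to Y$, where $Y_0$ is the set of elements of $Y$ of
  order prime to $p$.

  Let $Q$ be a Sylow $p$-subgroup of $H$ and $C=C_H(Q)$. Since
  $Z\le C\subseteq Y$, the bijection restricts to a bijection
  $Z\times(C\cap Y_0)\to C$. In particular $Z$ contains every $p$-element of
  $C$, so $\idx{C}{Z}$ is prime to $p$. Now $Q$ acts on $Y_0$ by conjugation
  with fixed point set $C\cap Y_0$, whence
  \begin{equation}\label{eq:second}
    \abs{Y}/\abs{Z}=\abs{Y_0}\equiv\abs{C\cap Y_0}=\idx{C}{Z}\not\equiv0 .
  \end{equation}

  By \eqref{eq:first} and \eqref{eq:second}, the order of $O^p(G)$ is prime to
  $p$. This holds for every prime $p$, so the subgroups $O^p(G)$ have trivial
  intersection. Hence $G$ embeds in the direct product of the $p$-groups
  $G/O^p(G)$, and is nilpotent.
\end{proof}

\end{document}
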